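\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\mec}{\textnormal{\textsc{mec}}}
\newcommand{\Seq}{\mathit{Seq}}

\title{A Simple Algorithm and Proof for Sequential Target Reachability in MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of visiting $k$ target sets $T_1,\dots,T_k$ in order, with
probability~1, in a Markov decision process (MDP) with $n$ vertices and $m$
edges. Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil solved it in time
$O(\mec+m\log n+\sum_i|T_i|)$, where $\mec$ is the time needed to find the
maximal end-components. We give a short proof of their theorem. The algorithm
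applies a single deletion rule in $k$ rounds, and its correctness is one
induction on the original MDP. It needs no contraction, label propagation or
priority queue. As by-products, (i)~the term $m\log n$ becomes $m$, and (ii)~the
linear-time bound for graphs follows as a special case.
\end{abstract}

\section{Introduction}

\noindent{\bf Planning models and objectives.}
A planner that controls every move is modeled by a graph. If some moves are made
by chance, the model is a Markov decision process (MDP). In the \emph{sequential
target problem} we are given vertex sets $T_1,\dots,T_k$ and a start vertex, and
we ask whether some policy visits the sets in this order with probability~1.

\smallskip\noindent{\bf Previous results.}
Let $n$ and $m$ be the numbers of vertices and edges, let $b=\sum_i|T_i|$, and
let $\mec$ be the time to compute the maximal end-components (MECs).
Chatterjee, Dvo\v{r}\'ak, Henzinger and Loitzenbauer~\cite{CDHL16} solved the
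case $k=1$ in time $O(\mec+m)$. Using their method once per target set gives
$O(\mec+k\cdot m)$. The main algorithmic theorem of Chatterjee, Dvo\v{r}\'ak,
Henzinger and Svozil~\cite[Theorem~5]{CDHS18} avoids the product $k\cdot m$ and
achieves $O(\mec+m\log n+b)$; see also the journal version~\cite{CDHS21} and
Svozil's thesis~\cite{Svozil21}. This theorem is the upper bound that separates
sequential targets in MDPs from the problems for which~\cite{CDHS18} gives
quadratic conditional lower bounds. Those lower bounds are short, independent
reductions, and we do not revisit them.

The proof in~\cite{CDHS18} contracts the MECs and then propagates integer labels
backwards. When the propagation is blocked by a cycle, a priority queue selects
a random vertex whose label can be fixed before the labels of all its successors
are known. The analysis uses two lemmas with seven loop invariants in total, and
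it relies on the fact that contraction preserves almost-sure winning. Graphs are
treated by a second algorithm with its own invariants.

\smallskip\noindent{\bf Our contributions.}
We prove the theorem with the bound $O(\mec+m+b)$; see Table~\ref{tab:bounds}.
Let $W_i$ be the set of vertices that win for the targets $T_i,\dots,T_k$. These
sets are nested, so we can obtain $W_k,\dots,W_1$ by deleting vertices from one
shrinking set. The simplification has two parts.
\begin{enumerate}
\item \emph{The deletion rule does not depend on the round.} The only effect of
$T_i$ is to postpone some deletions from round $i$ to the next round. Hence one
set of counters serves all rounds, and each postponement is paid for by an
element of $T_i$. Within a round, any order of deletions is correct.
\item \emph{The proof stays in the original MDP.} The winning policy follows
shortest paths among the vertices that are left. No policy has to be transferred
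to or from a contracted MDP, and we use no theorem on the long-run behavior of
plays in end-components.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Sequential target & Graphs & MDPs\\
\hline\hline
Previous bound \cite{CDHS18} & $O(m+b)$ & $O(\mec+m\log n+b)$\\
\hline
This paper & $O(m+b)$ [Cor.~\ref{cor:graphs}] &
$\bm{O(\mec+m+b)}$ [Thm.~\ref{thm:main}]\\
\hline
\end{tabular}
\caption{Running times, with $b=\sum_i|T_i|$. The improved bound is in
boldface.}
\label{tab:bounds}
\end{table}

\smallskip\noindent\emph{Discussion of related techniques.}
For $k=1$ our deletion rule is essentially the extended random attractor
of~\cite{CDHL16}, stated without contraction. The sets $W_i$ carry the same
information as the labels of~\cite{CDHS18}. That paper also works backwards
through the targets for game graphs, in time $O(k\cdot m)$, and it also uses the
fact that a bottom component closed under random moves is an end-component.
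Conditions (a) and (b) in our correctness proof are the classical local and
global conditions for almost-sure reachability; see, e.g.,~\cite{CL13}. The
counters come from the linear-time attractor algorithm~\cite{Beeri80,Immerman81},
and Chatterjee~\cite{Chatterjee08} charged a sequence of attractors to disjoint
sets of edges in order to solve weak parity games. What we add is the
organization into rounds with postponed deletions, and the direct proof that it
allows.

\section{Preliminaries}

\noindent\emph{MDPs.}
An MDP is a finite directed graph $G=(V,E)$ whose vertices are split into
player-1 vertices $V_1$ and random vertices $V_R$. Each random vertex has a
probability distribution that is positive exactly on its successors. A
\emph{graph} is an MDP with $V_R=\emptyset$. Every vertex has an outgoing edge
(a dead end gets a self-loop), so $n\le m$. We write $G[S]$ for the subgraph
induced by $S\subseteq V$. A strongly connected component (SCC) of $G[S]$ is
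\emph{bottom} if no edge of $G[S]$ leaves it. A single vertex counts as strongly
connected.

\smallskip\noindent\emph{Plays and policies.}
A \emph{play} is an infinite walk $v_0,v_1,\dots$ in $G$. A \emph{policy} chooses
the next vertex after each finite prefix that ends in $V_1$. At a random vertex
the next vertex is drawn from its distribution. A policy \emph{wins} a measurable
set of plays $\Phi$ from $v$ if the play that starts at $v$ lies in $\Phi$
almost-surely (a.s.), that is, with probability~1.

\smallskip\noindent\emph{Sequential targets.}
For $1\le i\le k$, let $\Phi_i=\Seq(T_i,\dots,T_k)$ be the set of plays for which
there are times $j_i\le\dots\le j_k$ with $v_{j_i}\in T_i,\dots,v_{j_k}\in T_k$.
As in~\cite{CDHS18}, these times may coincide. Let $\Phi_{k+1}$ be the set of all
plays, and let $W_i$ be the set of vertices from which some policy wins $\Phi_i$.
Since $\Phi_i\subseteq\Phi_{i+1}$,
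\[
W_1\subseteq W_2\subseteq\dots\subseteq W_{k+1}=V.
\]
We want to compute $W_1$. If some target set is empty, then $W_1=\emptyset$, so
we assume that none is. In particular $k\le b$.

\section{Basic Previous Results}

\noindent\emph{Maximal end-components.}
An \emph{end-component} is a nonempty set $X\subseteq V$ such that $G[X]$ is
strongly connected and $X$ contains all successors of its random vertices. A
\emph{MEC} is an end-component that is maximal under inclusion. The union of two
intersecting end-components is an end-component, so the MECs are disjoint. Every
player-1 vertex is an end-component by itself and therefore lies in a MEC. (Some
authors omit MECs that contain no edge. These are single player-1 vertices, and
they can be added in time $O(n)$.)

\smallskip\noindent\emph{Computing the MECs.}
The MECs can be found in deterministic time
$O(\min(n^2,m^{1.5}))=O(m\cdot n^{2/3})$~\cite{CH14}, and in expected time
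$m\cdot\mathrm{polylog}(n)$~\cite{CDHS19}. In a graph they are the SCCs, which
can be found in time $O(m)$~\cite{Tarjan72}. We use these results only to
substitute a value for $\mec$ in Theorem~\ref{thm:main}.

\section{Sequential Target Problem}

\noindent\emph{Planning in MDPs.}
Partition $V$ into \emph{blocks}: each MEC is a block, and each remaining vertex,
which is necessarily random, is a block by itself. An \emph{exit} of a block $B$
is an edge from $B$ to $V\setminus B$. We maintain a set $S$ that is a union of
blocks. A block $B\subseteq S$ is \emph{exposed} if
\begin{itemize}
\item $B$ is a MEC and \emph{all} its exits, if it has any, end outside $S$; or
\item $B$ is not a MEC and \emph{some} exit of $B$ ends outside $S$.
\end{itemize}
The algorithm starts with $S=V$ and performs the following round for
$i=k,k-1,\dots,1$.
\begin{quote}
\textbf{Round $i$.} While some exposed block is disjoint from $T_i$, delete such
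a block from $S$.
\end{quote}

\begin{prop}[Correctness]\label{prop:correct}
At the end of round $i$ we have $S=W_i$.
\end{prop}

\begin{proof}
We use downward induction on $i$, so round $i$ starts with
$S=W_{i+1}\supseteq W_i$.

\smallskip\noindent\emph{No vertex of $W_i$ is deleted.}
Suppose that $W_i\subseteq S$ still holds and that the block $B$ is about to be
deleted. Assume that a policy $\sigma$ wins $\Phi_i$ from a vertex $v_0\in B$.
Under $\sigma$, some prefix $v_0,\dots,v_t$ with $v_0,\dots,v_{t-1}\in B$ and
$v_t\notin S$ has positive probability. Indeed, if $B$ is not a MEC, then $v_0$
is a random vertex with a successor outside $S$. If $B$ is a MEC, then the play
a.s.\ leaves $B$ in order to reach $T_i$, and all exits end outside $S$.

Conditioned on this prefix, $\Phi_i$ still holds a.s. As $T_i$ is not visited
before time $t$, the continuation of $\sigma$ wins $\Phi_i$ from $v_t$. Hence
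$v_t\in W_i\setminus S$, a contradiction.

\smallskip\noindent\emph{Every remaining vertex is in $W_i$.}
At the end of the round every exposed block meets $T_i$. This has two
consequences.
\begin{enumerate}
\item[(a)] \emph{A random vertex $u\in S\setminus T_i$ has all its successors in
$S$.} If $u$ lies in a MEC, then this MEC contains the successors and is a subset
of $S$. Otherwise $\{u\}$ is a block disjoint from $T_i$, so it is not exposed.

\item[(b)] \emph{Every vertex of $S$ has a path in $G[S]$ to $T_i$.} It suffices
to show that every bottom SCC $C$ of $G[S]$ meets $T_i$. Suppose that $C$ does
not. By~(a), the successors of its random vertices lie in $S$, and hence in $C$.
So $C$ is an end-component. The MEC that contains $C$ is a strongly connected
subset of $S$, so it equals $C$. Since $C$ is bottom, all its exits end outside
$S$. Thus $C$ is an exposed block disjoint from $T_i$, a contradiction.
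\end{enumerate}
Until $T_i$ is reached, let player~1 always take the first edge of a shortest
path in $G[S]$ to $T_i$. By~(a), a play that starts in $S$ stays in $S$ up to and
including its first visit to $T_i$. Let $p$ be the least positive transition
probability, with $p=1$ if $V_R=\emptyset$. By~(b), from any vertex of $S$ the
play reaches $T_i$ within $n$ steps with probability at least $p^n$. So it avoids
$T_i$ for $jn$ steps with probability at most $(1-p^n)^j$, and it reaches $T_i$
a.s. The vertex it reaches lies in $S\subseteq W_{i+1}$. There player~1 switches
to a policy that wins $\Phi_{i+1}$, and the combined policy wins $\Phi_i$.
\end{proof}

Algorithm~\ref{alg:seq} implements the rounds. It keeps the exposed blocks in
lists, and $[v]$ denotes the block of the vertex $v$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An MDP, its blocks, and target sets $T_1,\dots,T_k$.}
\KwOut{The set $W_1$.}
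for each block $B$, set $c(B)$ to its number of exits if it is a MEC, and to $1$
otherwise\;
$S\gets V$;\quad $Q_k\gets$ the blocks with $c(B)=0$;\quad
$Q_{k-1},\dots,Q_0\gets\emptyset$\;
\For{$i=k,k-1,\dots,1$}{
  stamp $[v]$ with $i$ for each $v\in T_i$\;
  \While{$Q_i\ne\emptyset$}{
    take a block $B$ out of $Q_i$\;
    \eIf{$B$ has stamp $i$}{
      add $B$ to $Q_{i-1}$\tcp*{postpone}
    }{
      $S\gets S\setminus B$\tcp*{delete}
      \ForEach{edge $(u,w)$ with $u\notin B$ and $w\in B$}{
        $c([u])\gets c([u])-1$\;
        \lIf{$c([u])=0$}{add $[u]$ to $Q_i$}
      }
    }
  }
}
\Return $S$\;
\caption{Sequential target reachability by postponed deletions.}
\label{alg:seq}
\end{algorithm}

\begin{prop}[Running Time]\label{prop:time}
Algorithm~\ref{alg:seq} performs rounds $k,\dots,1$ in total time $O(m+b)$.
\end{prop}

\begin{proof}
The counter $c(B)$ drops by one for each exit of $B$ whose endpoint is deleted.
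So a block $B\subseteq S$ is exposed exactly when $c(B)\le0$. Counters never
increase, so each block enters the lists just once, on becoming exposed, and it
stays in one of them until it is deleted. When $Q_i$ runs empty, all exposed
blocks are in $Q_{i-1}$ and meet $T_i$. Thus the while loop performs round~$i$.

The initialization takes time $O(m+k)$ and the stamps take time $O(b)$. Deleting
a block takes time linear in the number of its vertices and incoming edges, so
all deletions together take time $O(m)$. A postponement takes constant time. In
round $i$ each block is postponed at most once, and only if it contains a vertex
of $T_i$, so this round has at most $|T_i|$ postponements. The total is
$O(m+k+b)=O(m+b)$.
\end{proof}

Computing the MECs and applying the two propositions proves the theorem.

\begin{theorem}\label{thm:main}
For an MDP with $m$ edges and target sets $T_1,\dots,T_k$, the set of all
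vertices from which player~1 can achieve $\Seq(T_1,\dots,T_k)$ almost-surely can
be computed in time $O(\mec+m+\sum_{i=1}^k|T_i|)$.
\end{theorem}

Testing whether the start vertex is in this set gives~\cite[Theorem~5]{CDHS18},
with $m$ in place of $m\log n$. With the MEC algorithm of~\cite{CH14} the time is
$O(m\cdot n^{2/3}+b)$, and with that of~\cite{CDHS19} it is near-linear in
expectation.

\smallskip\noindent\emph{Planning in Graphs.}
If $V_R=\emptyset$, the blocks are the SCCs and $\mec=O(m)$. So the same
algorithm also gives~\cite[Theorem~6]{CDHS18}.

\begin{corollary}\label{cor:graphs}
In graphs, the sequential target problem can be solved for all start vertices in
time $O(m+\sum_{i=1}^k|T_i|)$.
\end{corollary}

\section{Discussion and Conclusion}

Once the MECs are known, the sequential target problem takes linear time: it is
one attractor computation in which the target sets delay some steps. The
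algorithm also yields the labels of~\cite{CDHS18}, because a vertex deleted in
round $i$ belongs to $W_j$ exactly for $j>i$.

The proof shows where chance differs from an adversary. Chance eventually follows
a shortest path to $T_i$, whereas an adversary can keep the play on a cycle
forever. This is consistent with the quadratic conditional lower bound
of~\cite{CDHS18} for game graphs. For MDPs, the only super-linear step left is
the computation of the MECs, so a linear-time algorithm for them would give a
linear-time algorithm for sequential targets.

\begin{thebibliography}{99}

\bibitem{Beeri80}
C.~Beeri.
On the membership problem for functional and multivalued dependencies in
relational databases.
\emph{ACM Trans. Database Syst.}, 5(3):241--259, 1980.

\bibitem{Chatterjee08}
K.~Chatterjee.
Linear time algorithm for weak parity games.
arXiv:0805.1391, 2008.

\bibitem{CDHL16}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer.
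Model and objective separation with conditional lower bounds: Disjunction is
harder than conjunction.
In \emph{LICS}, 2016. arXiv:1602.02670.

\bibitem{CDHS18}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Algorithms and conditional lower bounds for planning problems.
In \emph{ICAPS}, 2018. Theorem numbers refer to arXiv:1804.07031.

\bibitem{CDHS19}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Near-linear time algorithms for Streett objectives in graphs and MDPs.
In \emph{CONCUR}, 2019. arXiv:1909.05539.

\bibitem{CDHS21}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Algorithms and conditional lower bounds for planning problems.
\emph{Artificial Intelligence}, 297:103499, 2021.

\bibitem{CH14}
K.~Chatterjee and M.~Henzinger.
Efficient and dynamic algorithms for alternating B\"uchi games and maximal
end-component decomposition.
\emph{J. ACM}, 61(3), 2014.

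\bibitem{CL13}
K.~Chatterjee and J.~{\L}\k{a}cki.
Faster algorithms for Markov decision processes with low treewidth.
In \emph{CAV}, 2013. arXiv:1304.0084.

\bibitem{Immerman81}
N.~Immerman.
Number of quantifiers is better than number of tape cells.
\emph{J. Comput. Syst. Sci.}, 22(3):384--406, 1981.

\bibitem{Svozil21}
A.~Svozil.
\emph{Leveraging the Power of Graph Algorithms: Efficient Algorithms for
Computer-Aided Verification}.
Doctoral thesis, University of Vienna, 2021. arXiv:2202.02660.

\bibitem{Tarjan72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\end{thebibliography}

\end{document}
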